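\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\spaceD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of the Empirical Process Limit Theorem\\
for Stochastic Volatility with Long Range Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limit theorem of Betken and Kulik for the two-parameter empirical process of
long memory stochastic volatility time series is given a short proof. The
difference between the empirical process and its leading Hermite term is
controlled by one variance bound and one dyadic decomposition. Neither a
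tightness criterion nor the uniform reduction principle of Dehling and Taqqu is
used. The argument allows for leverage, removes the integrability condition of
the original theorem, and gives an explicit bound on the remainder. The limit of
the Wilcoxon change-point statistic follows.
\end{abstract}

\noindent{\it Keywords:} reduction principle; Hermite rank; leverage;
Rademacher--Menshov inequality; change-point tests

\section{Introduction}

Financial returns are hard to predict, but their size is persistent: turbulent
and calm periods can both last for a long time. The long memory stochastic
volatility model of \citet{BCL} accounts for this by letting a strongly
dependent Gaussian sequence set the scale of an independent sequence. We use the
version in \citet{BK}, where
\[
X_j=\sigma(Y_j)\varepsilon_j,\qquad Y_j=\sum_{k=1}^\infty c_k\eta_{j-k},
\qquad j\geq 1,
\]
and
\begin{itemize}
\item the vectors $(\varepsilon_j,\eta_j)$, $j\in\mathbb{Z}$, are i.i.d., and
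$\eta_j$ is standard normal;
\item $\sum_k c_k^2=1$, and $\gamma(k)=\Cov(Y_j,Y_{j+k})$ satisfies
$\gamma(k)=k^{-D}L_\gamma(k)$ for $k\geq1$, with $D\in(0,1)$ and $L_\gamma$
slowly varying;
\item $\sigma:\R\to\R$ is measurable.
\end{itemize}
These assumptions will be referred to as the \textbf{LMSV model}. The variables
$\varepsilon_j$ and $\eta_j$ may be dependent, so leverage is included. Betken
and Kulik also take $\sigma\geq0$ and $\E\varepsilon_1=0$, and they impose tail
conditions. We will not need these restrictions.

\subsection{Empirical processes under long memory}

Rank tests for a change-point are analyzed through the empirical process indexed
by both the level $x$ and the time $t$; see \citet{DRT} for the Wilcoxon test.
For subordinated Gaussian data $g(Y_j)$, \citet{DT} proved that this process is
uniformly close to the first term of its Hermite expansion. Their proof of this
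\emph{uniform reduction principle} starts from a variance estimate. It then
applies chaining in $x$ to obtain a tail bound at a fixed time, and feeds that
bound into a second dyadic argument in $t$. The same scheme underlies the
weighted and function-indexed extensions in \citet{Bu15,Bu16}.

\subsection{Empirical processes for LMSV}

The limit theorem for the LMSV model is Theorem~3.3 of \citet{BK}; all our
references are to the arXiv version of that paper. There the process is split
into a martingale part and a long memory part. For the first, a martingale
central limit theorem is combined with Ivanoff's stopping time criterion for
tightness, whose verification is carried out in a supplement. The second is
reduced to the Dehling--Taqqu principle through integration by parts, which
calls for a regularity condition on the noise. For the related tail empirical
process, \citet{BGK} use the same splitting and treat the martingale part by
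chaining.

The proof given here rests on two observations.
\begin{itemize}
\item[A:] The two parts need not be studied as separate processes. After the
leading Hermite term is subtracted, the \emph{whole} remainder over a set $I$ of
times and a set $A$ of values has variance at most a multiple of
$|I|\,P(\psi(X_1)\in A)$, where $\psi(X_j)$ are the transformed observations
(Lemma~\ref{lem:variance}).
\item[B:] This bound is additive in $I$ and in $A$. Hence one application of the
Cauchy--Schwarz inequality to dyadic rectangles handles $x$ and $t$ together
(Lemma~\ref{lem:max}). It costs a power of $\log n$, which is harmless because
the remainder is smaller than the normalization by a power of $n$.
\end{itemize}
The only limit theorem quoted in the proof is the classical one for the partial
sums of $H_m(Y_j)$, which identifies the limit process.

The individual tools are known. Conditioning on the past, which we use inside
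the variance computation, is taken from \citet{BK}; see also \citet{KS}. In the
absence of noise, Lemma~\ref{lem:variance} is essentially Lemma~3.1 of
\citet{DT}. Lemma~\ref{lem:max} is the Rademacher--Menshov argument in two
parameters; see \citet{Ag} and \citet[Section~3]{KMT}, and \citet{Se} for
non-orthogonal summands in one parameter. The passage from quantiles to all $x$
is the Glivenko--Cantelli argument, which \citet{DT} use as well. Our
contribution is to show that, applied to the whole remainder, these tools
suffice. The order $\sqrt n$ of the martingale part, an auxiliary statement in
\citet[Lemma~3.6]{BK}, is neither used nor reproved.

Section~\ref{sec:prel} recalls what we need about Gaussian sequences.
Section~\ref{sec:main} contains the limit theorem, its application to the
Wilcoxon test, and its proof. Two examples are given in
Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prel}

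\subsection{Hermite expansions}

Let $H_q$ be the monic Hermite polynomials, so that
$\E\left(H_q(Y_i)H_r(Y_j)\right)$ equals $q!\,\gamma(i-j)^q$ if $q=r$ and $0$
otherwise. If $\E g^2(Y_1)<\infty$, then $g=\sum_{q\geq0}J_q(g)H_q/q!$ in mean
square, where $J_q(g)=\E\left(g(Y_1)H_q(Y_1)\right)$. In particular, if
$J_0(g)=\dots=J_m(g)=0$, then
\begin{equation}\label{eq:cov}
\left|\E\left(g(Y_i)g(Y_j)\right)\right|
=\Big|\sum_{q>m}\frac{J_q^2(g)}{q!}\gamma(i-j)^q\Big|
\leq|\gamma(i-j)|^{m+1}\E g^2(Y_1).
\end{equation}

From now on, $m$ is the Hermite rank of the class
$\{1_{\{\sigma(Y_1)\leq x\}}-P(\sigma(Y_1)\leq x),\ x\in\R\}$. This is the least
$q\geq1$ such that $\E\left(1_{\{\sigma(Y_1)\leq x\}}H_q(Y_1)\right)\neq0$ for
some $x$. For $1\leq q<m$, the finite signed measure
$B\mapsto\E\left(1_B(\sigma(Y_1))H_q(Y_1)\right)$ vanishes on all half-lines
$(-\infty,x]$ and is therefore zero. Thus
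\begin{equation}\label{eq:rank}
J_q(f\circ\sigma)=0\qquad\text{for $1\leq q<m$ and every bounded measurable $f$.}
\end{equation}

\subsection{Partial sums}

Assume $mD<1$ and put $T_k=\sum_{j=1}^kH_m(Y_j)$. By \citet{Ta75,Ta79}, see also
\citet{DM},
\[
d_{n,m}^2:=\Var T_n\sim\frac{2\,m!}{(1-mD)(2-mD)}\,n^{2-mD}L_\gamma^m(n)
\]
and
\begin{equation}\label{eq:taqqu}
d_{n,m}^{-1}T_{\lfloor nt\rfloor}\Rightarrow Z_m(t)\qquad\text{in }\spaceD([0,1]),
\end{equation}
where $Z_m$ is the Hermite process of order $m$, which has continuous paths.

The size of the higher order terms will be measured by
\[
\kappa_n=\sum_{|k|<n}|\gamma(k)|^{m+1}\geq1 .
\]
Since $L_\gamma$ is slowly varying, for every $\delta>0$ we have
$\kappa_n=O(n^{\max\{0,\,1-(m+1)D\}+\delta})$ and
$d_{n,m}^{-2}=O(n^{mD-2+\delta})$. Consequently,
\begin{equation}\label{eq:gap}
\sqrt{n\kappa_n}=O\left(n^{-\rho}d_{n,m}\right)
\qquad\text{for every }\rho<\tfrac12\min\{D,1-mD\}.
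\end{equation}

\section{The two-parameter empirical process}\label{sec:main}

\subsection{Limit theorem for LMSV}

Fix a measurable function $\psi:\R\to\R$. Let $\xi_j=\psi(X_j)$, and let $F$ be
the distribution function of $\xi_1$. For $x\in[-\infty,\infty]$ and
$t\in[0,1]$, define
\[
G_n(x,t)=\sum_{j=1}^{\lfloor nt\rfloor}\left(1_{\{\xi_j\leq x\}}-F(x)\right),
\qquad
\Psi_x(u)=P\left(\psi(u\varepsilon_1)\leq x\right).
\]
We abbreviate
\[
a(x)=\frac{J_m(\Psi_x\circ\sigma)}{m!},\qquad
\Delta_n=\sup_{x,t}\left|G_n(x,t)-a(x)T_{\lfloor nt\rfloor}\right|,
\]
and note that $|a(x)|\leq1$.

\begin{theorem}\label{thm:main}
Let $\{X_j,j\geq1\}$ satisfy the LMSV model with $mD<1$. Then, for all $n\geq1$,
\begin{equation}\label{eq:bound}
\E\Delta_n\leq2\left(\log_2(8n)\right)^2\sqrt{n\kappa_n},
\end{equation}
and
\begin{equation}\label{eq:limit}
\frac1{d_{n,m}}G_n(x,t)\Rightarrow\frac{J_m(\Psi_x\circ\sigma)}{m!}Z_m(t)
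\qquad\text{in }\spaceD\left([-\infty,\infty]\times[0,1]\right).
\end{equation}
\end{theorem}

Statement \eqref{eq:limit} is Theorem~3.3 of \citet{BK}, without its hypothesis
$\int\frac{d}{du}\Psi_x(u)\,du<\infty$. No continuity of $F$ is assumed. The
convergence holds for the Skorohod topology, and also for the uniform metric in
the sense of outer expectations \citep[Section~1.3]{VW}. By \eqref{eq:gap} and
\eqref{eq:bound},
\begin{equation}\label{eq:reduction}
d_{n,m}^{-1}\E\Delta_n=O(n^{-\rho})
\qquad\text{for every }\rho<\tfrac12\min\{D,1-mD\}.
\end{equation}
We postpone the proof to Section~\ref{sec:proof} and first give the statistical
application.

\subsection{Wilcoxon test for LMSV}

The Wilcoxon change-point statistic is $W_n=\max_{k\leq n}|U_k|$, where
\[
U_k=\sum_{i=1}^k\sum_{j=k+1}^n\left(1_{\{\xi_i\leq\xi_j\}}-\frac12\right).
\]
The following is Corollary~3.4 of \citet{BK}. We state explicitly the continuity
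of $F$, on which the centering by $1/2$ relies. The argument is that of
\citet{DRT}.

\begin{corollary}\label{cor:wilcoxon}
In the setting of Theorem~\ref{thm:main}, let $F$ be continuous. Then
\[
\frac{W_n}{nd_{n,m}}\Rightarrow
\frac1{m!}\left|\int J_m(\Psi_x\circ\sigma)\,dF(x)\right|
\sup_{0\leq t\leq1}\left|Z_m(t)-tZ_m(1)\right| .
\]
\end{corollary}

\begin{proof}
By continuity, $\int\left(1_{\{y\leq x\}}-F(x)\right)dF(x)=\frac12-F(y)$. Hence
\[
U_k=\sum_{j=k+1}^nG_n(\xi_j,k/n)-k\int\left(G_n(x,1)-G_n(x,k/n)\right)dF(x).
\]
With $\bar a=\int a\,dF$, this differs from
$T_k\sum_{j=k+1}^na(\xi_j)-k\bar a\,(T_n-T_k)$ by at most $2n\Delta_n$. As a
function of the shifts of an i.i.d.\ sequence, $\{\xi_j\}$ is ergodic, so
$\max_{k\leq n}\big|\sum_{j=k+1}^n(a(\xi_j)-\bar a)\big|=o(n)$ almost surely.
Also, $\max_{k\leq n}|T_k|=O_P(d_{n,m})$ by \eqref{eq:taqqu}. Together with
\eqref{eq:reduction}, this gives $U_k=\bar a\,(nT_k-kT_n)+o_P(nd_{n,m})$
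uniformly in $k$. Now apply \eqref{eq:taqqu} and the continuous mapping theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\mu$ be the law of $\xi_1$, and write $[k]=\{1,\dots,k\}$. For a Borel set
$A\subset\R$ and for $I\subset[n]$, put
\[
\nu(A)=\frac1{m!}\E\left(1_A(\xi_1)H_m(Y_1)\right),\qquad
S(I,A)=\sum_{j\in I}\left(1_A(\xi_j)-\mu(A)-\nu(A)H_m(Y_j)\right).
\]
Then $S$ is additive in each argument, and $|\nu(A)|\leq\sqrt{\mu(A)/m!}$ by the
Cauchy--Schwarz inequality. Since $\varepsilon_1$ and $Y_1$ are independent,
$\nu((-\infty,x])=a(x)$. All terms vanish at $x=\pm\infty$, so
\[
\Delta_n=\max_{k\leq n}\,\sup_{x\in\R}\left|S\left([k],(-\infty,x]\right)\right|.
\]
The supremum is measurable by right-continuity in $x$.

\paragraph{Variance bound.} The dependence structure of the model enters
\eqref{eq:bound} only through the following lemma.

\begin{lemma}\label{lem:variance}
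For every $I\subset[n]$ and every Borel set $A$,
\[
\E S(I,A)^2\leq2\kappa_n\,|I|\,\mu(A).
\]
\end{lemma}

\begin{proof}
Let $p(y)=P\left(\psi(\sigma(y)\varepsilon_1)\in A\right)$. Then
$S(I,A)=\sum_{j\in I}\zeta_j+\sum_{j\in I}g(Y_j)$, where
\[
\zeta_j=1_A(\xi_j)-p(Y_j),\qquad g=p-\mu(A)-\nu(A)H_m .
\]
Let $\mathcal F_j$ be generated by $(\varepsilon_i,\eta_i)$, $i\leq j$. As $Y_j$
is $\mathcal F_{j-1}$-measurable and $\varepsilon_j$ is independent of
$\mathcal F_{j-1}$, we have
$p(Y_j)=\E\left(1_A(\xi_j)\mid\mathcal F_{j-1}\right)$. So the $\zeta_j$ are
martingale differences, hence orthogonal, and
$\E\zeta_j^2=\mu(A)-\E p^2(Y_1)$.

Next, $J_0(p)=\mu(A)$ and $J_m(p)=m!\,\nu(A)$. The coefficients in between
vanish by \eqref{eq:rank}, because $p$ is a bounded measurable function of
$\sigma$. Thus $g$ is the part of the Hermite expansion of $p$ of order greater
than $m$. In particular, $\E g^2(Y_1)\leq\E p^2(Y_1)$ and \eqref{eq:cov}
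applies. Using $(u+v)^2\leq2u^2+2v^2$ and $\kappa_n\geq1$, we obtain
\[
\E S(I,A)^2\leq2|I|\left(\mu(A)-\E p^2(Y_1)\right)+2|I|\,\kappa_n\E p^2(Y_1)
\leq2\kappa_n|I|\,\mu(A).\qedhere
\]
\end{proof}

\paragraph{Maximum over a grid.} We now take the maximum in both arguments at
once.

\begin{lemma}\label{lem:max}
Let $2^K\geq n$, let $C_1,\dots,C_{2^K}$ be disjoint Borel sets, and put
$A_l=C_1\cup\dots\cup C_l$, with $A_0=\emptyset$. Then
\[
\E\max_{k\leq n,\ l\leq2^K}S([k],A_l)^2\leq2(K+1)^4\,n\kappa_n .
\]
\end{lemma}

\begin{proof}
Call the sets $\{(i-1)2^s+1,\dots,i2^s\}$, where $0\leq s\leq K$ and
$1\leq i\leq2^{K-s}$, \emph{blocks}. Each element of $[2^K]$ lies in exactly
$K+1$ blocks. By the binary expansion of $k$, each $[k]$ with $k\leq2^K$ is a
disjoint union of at most $K+1$ blocks.

Write $C_{I'}=\bigcup_{i\in I'}C_i$. By additivity, $S([k],A_l)$ is a sum of at
most $(K+1)^2$ terms $S(I,C_{I'})$, taken over distinct pairs of blocks
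$I\subset[n]$ and $I'\subset[2^K]$. The Cauchy--Schwarz inequality gives
\[
S([k],A_l)^2\leq(K+1)^2\sum_{I,I'}S(I,C_{I'})^2,
\]
where the sum is over \emph{all} such pairs and so does not depend on $k$ or
$l$. By Lemma~\ref{lem:variance}, the expectation of this sum is at most
\[
2\kappa_n\sum_I|I|\sum_{I'}\mu(C_{I'})\leq2\kappa_n\cdot(K+1)n\cdot(K+1).\qedhere
\]
\end{proof}

\paragraph{Between the grid points.} The quantiles $\inf\{x:F(x)\geq i/n\}$,
$1\leq i<n$, cut $\R$ into at most $2n-1$ cells: the quantile points themselves
and the open intervals that remain. Each open interval has $\mu$-measure at most
$1/n$. Choose $K$ with $2n\leq2^K<4n$. List the cells from left to right, and
append empty sets, to obtain $C_1,\dots,C_{2^K}$. For each $x\in\R$ there are
then sets $A,A'$ among $A_0,\dots,A_{2^K}$ with
\[
A\subset(-\infty,x]\subset A',\qquad\mu(A'\setminus A)\leq1/n ;
\]
if $x$ is one of the quantiles, we take $A=A'=(-\infty,x]$.

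Indicators are non-negative. Therefore, for $k\leq n$ and any Borel set $B$ with
$\mu(B)\leq1/n$,
\[
S([k],B)\geq-V,\qquad\text{where }
V=1+\frac1{\sqrt{n\,m!}}\sum_{j=1}^n|H_m(Y_j)|,\qquad\E V\leq1+\sqrt n .
\]
Taking $B=(-\infty,x]\setminus A$ and $B=A'\setminus(-\infty,x]$, we get
\[
S([k],A)-V\leq S\left([k],(-\infty,x]\right)\leq S([k],A')+V .
\]
Hence $\Delta_n\leq\max_{k,l}|S([k],A_l)|+V$, and Lemma~\ref{lem:max} yields
\[
\E\Delta_n\leq\sqrt2\,(K+1)^2\sqrt{n\kappa_n}+1+\sqrt n .
\]
Since $K+1\leq\log_2(8n)$, $\log_2(8n)\geq3$ and
$1+\sqrt n\leq2\sqrt{n\kappa_n}$, this proves \eqref{eq:bound}, and with it
\eqref{eq:reduction}.

\paragraph{Weak convergence.} The function $a$ is the distribution function of
the finite signed measure $\nu$, so it is right-continuous with left limits. The
map that sends $z$ to $(x,t)\mapsto a(x)z(t)$ therefore takes $\spaceD([0,1])$
into $\spaceD([-\infty,\infty]\times[0,1])$, and it is Lipschitz for the uniform
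norms. Skorohod convergence to a continuous function is uniform, and $Z_m$ is
continuous. Thus \eqref{eq:taqqu} and the continuous mapping theorem give
\[
d_{n,m}^{-1}\,a(x)T_{\lfloor nt\rfloor}\Rightarrow a(x)Z_m(t)
\]
for the uniform metric. The uniform distance between the left-hand side and
$d_{n,m}^{-1}G_n$ is $d_{n,m}^{-1}\Delta_n$, which tends to $0$ in probability
by \eqref{eq:reduction}. This proves \eqref{eq:limit} for the uniform metric,
and hence for the weaker Skorohod topology. \qed

\section{Examples}\label{sec:examples}

\subsection{Change in the variance with arbitrary noise}

Take $\psi(x)=x^2$ and $\sigma(y)=e^y$, and suppose that $\varepsilon_1$ has no
atom at $0$. Then $F$ is continuous. With $\varphi$ the standard normal density,
$\E\left(Y_11_{\{Y_1\leq y\}}\right)=-\varphi(y)$. Hence $m=1$, and conditioning
on $\varepsilon_1$ gives
\[
J_1(\Psi_x\circ\sigma)=-\E\varphi\left(\log\frac{\sqrt x}{|\varepsilon_1|}\right)<0,
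\qquad x>0 .
\]
So the limits in Theorem~\ref{thm:main} and Corollary~\ref{cor:wilcoxon} are
non-degenerate. This includes discrete noise, for which $\Psi_x$ is a pure jump
function and cannot be recovered from its derivative.

\subsection{Subordinated Gaussian sequences}

Take $\varepsilon_j\equiv1$ and $\psi(x)=x$, so that $\xi_j=\sigma(Y_j)$ for an
arbitrary measurable $\sigma$. The variables $\zeta_j$ in
Lemma~\ref{lem:variance} are then zero, and the linear representation of $Y_j$
plays no role. In this case Section~\ref{sec:proof} is a proof of the limit
theorem of \citet[Theorem~1.1]{DT}, and \eqref{eq:reduction} is their reduction
principle with convergence in mean.

\begin{thebibliography}{99}
\small

\bibitem[Agnew(1932)]{Ag}
Agnew, R.~P. (1932). On double orthogonal series.
\emph{Proc. London Math. Soc. (2)} 33, 420--434.

\bibitem[Betken et~al.(2023)]{BGK}
Betken, A., Giraudo, D. and Kulik, R. (2023). Change-point tests for the tail
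parameter of long memory stochastic volatility time series.
\emph{Statist. Sinica} 33, 2017--2039.

\bibitem[Betken and Kulik(2017)]{BK}
Betken, A. and Kulik, R. (2017). Testing for change in stochastic volatility
with long range dependence. arXiv:1706.06351.

\bibitem[Breidt et~al.(1998)]{BCL}
Breidt, F.~J., Crato, N. and de~Lima, P. (1998). The detection and estimation of
long memory in stochastic volatility. \emph{J. Econometrics} 83, 325--348.

\bibitem[Buchsteiner(2015)]{Bu15}
Buchsteiner, J. (2015). Weak convergence of the weighted sequential empirical
process of some long-range dependent data.
\emph{Statist. Probab. Lett.} 96, 170--179.

\bibitem[Buchsteiner(2016)]{Bu16}
Buchsteiner, J. (2016). The function-indexed sequential empirical process under
long-range dependence. arXiv:1603.06760.

\bibitem[Dehling et~al.(2013)]{DRT}
Dehling, H., Rooch, A. and Taqqu, M.~S. (2013). Non-parametric change-point
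tests for long-range dependent data. \emph{Scand. J. Stat.} 40, 153--173.

\bibitem[Dehling and Taqqu(1989)]{DT}
Dehling, H. and Taqqu, M.~S. (1989). The empirical process of some long-range
dependent sequences with an application to $U$-statistics.
\emph{Ann. Statist.} 17, 1767--1783.

\bibitem[Dobrushin and Major(1979)]{DM}
Dobrushin, R.~L. and Major, P. (1979). Non-central limit theorems for non-linear
functionals of Gaussian fields. \emph{Z. Wahrsch. Verw. Gebiete} 50, 27--52.

\bibitem[Krause et~al.(2015)]{KMT}
Krause, B., Mirek, M. and Trojan, B. (2015). Two-parameter version of Bourgain's
inequality: rational frequencies. arXiv:1504.04132.

\bibitem[Kulik and Soulier(2011)]{KS}
Kulik, R. and Soulier, P. (2011). The tail empirical process for long memory
stochastic volatility sequences. \emph{Stochastic Process. Appl.} 121, 109--134.

\bibitem[Serfling(1970)]{Se}
Serfling, R.~J. (1970). Moment inequalities for the maximum cumulative sum.
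\emph{Ann. Math. Statist.} 41, 1227--1234.

\bibitem[Taqqu(1975)]{Ta75}
Taqqu, M.~S. (1975). Weak convergence to fractional Brownian motion and to the
Rosenblatt process. \emph{Z. Wahrsch. Verw. Gebiete} 31, 287--302.

\bibitem[Taqqu(1979)]{Ta79}
Taqqu, M.~S. (1979). Convergence of integrated processes of arbitrary Hermite
rank. \emph{Z. Wahrsch. Verw. Gebiete} 50, 53--83.

\bibitem[van~der Vaart and Wellner(1996)]{VW}
van~der Vaart, A.~W. and Wellner, J.~A. (1996).
\emph{Weak Convergence and Empirical Processes}. Springer, New York.

\end{thebibliography}

\end{document}
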